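# A short proof of almost sure stabilization at any rate under random switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colonius and Mazanti proved that controllable linear systems whose inputs are activated by a random switching signal can be stabilized almost surely, by constant linear feedback, at any prescribed exponential rate. We give a one-page proof of the full theorem, with an explicit feedback. It uses one Gramian computation and the law of large numbers. Neither the Multiplicative Ergodic Theorem nor pole placement is needed.

## 1. The theorem

Let $M$ be an irreducible stochastic $N\times N$ matrix, and let $p$ be its invariant probability vector, so that every $p_i>0$. Let $\mu_1,\dots,\mu_N$ be probability measures on $(0,\infty)$ with finite means $\tau_1,\dots,\tau_N$.

Let $(i_k)_{k\ge1}$ be a Markov chain with transition matrix $M$ and initial law $p$. Conditionally on this chain, let $t_1,t_2,\dots$ be independent, with $t_k$ of law $\mu_{i_k}$. Put $s_0=0$ and $s_n=t_1+\dots+t_n$, and define the switching signal by
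$$\sigma(t)=i_k\qquad\text{for } s_{k-1}\le t<s_k .$$
This is the model of [4, Section 2].

Given $A_i\in\mathbb R^{d_i\times d_i}$, $B_i\in\mathbb R^{d_i\times m_i}$ and feedback matrices $K_i\in\mathbb R^{m_i\times d_i}$, consider
$$\dot x_i(t)=\bigl(A_i+\mathbf 1_{\{\sigma(t)=i\}}B_iK_i\bigr)x_i(t),\qquad i=1,\dots,N. \tag{1}$$

**Theorem** (Colonius–Mazanti [4, Theorem 5.1]). *Suppose that every pair $(A_i,B_i)$ is controllable. For every $\lambda\in\mathbb R$ there are deterministic matrices $K_1,\dots,K_N$ such that, almost surely, every nonzero solution $x=(x_1,\dots,x_N)$ of (1) satisfies*
$$\limsup_{t\to\infty}\frac1t\log\|x(t)\|\le\lambda. \tag{2}$$

In [4] the conclusion is written $\lambda^{\rm c}_{\max}\le\lambda$, where $\lambda^{\rm c}_{\max}$ is the almost sure maximum of the left side of (2) over nonzero initial states. This is the same statement. As in [4], the chain may be periodic or have self-transitions, the $\mu_i$ need only have first moments, and $d_i=0$ is allowed.

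## 2. Previous work and what is new

**The known proof.** The only earlier proof that I know is the one in [4]. It has four stages.

1. It builds a discrete-time random dynamical system, compares its Lyapunov exponents with those in continuous time, and applies the Multiplicative Ergodic Theorem.
2. It bounds the top exponent by the expected logarithm of the norm of a matrix product, using a uniform Gelfand formula and Birkhoff's theorem.
3. It quotes the overshoot estimate of Cheng, Guo, Lin and Wang [1]: for a controllable pair there are $C,D$ such that, for each $\gamma\ge1$, some $K$ satisfies $\|e^{t(A+BK)}\|\le C\gamma^De^{-\gamma t}$ for all $t\ge0$. The proof in [1] uses the controller canonical form, bounds on inverse Vandermonde matrices, and Heymann's lemma.
4. It estimates the expectation by singling out an admissible word that visits every mode.

Quan and G. Wang [12] recently determined the optimal exponent $D$ in stage 3. Their proof uses the Brunovský form.

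**Ideas used here.** The ingredients of our proof are classical.

- Feedback through an inverse Gramian goes back to Lukes [9] and Kleinman [6]. The exponentially weighted version, and the decay estimate for it, are due to Slemrod [13]; see also Komornik [7].
- The Lemma below is a form of the squashing lemma of Pait and Morse [11].
- Overshoot bounds were used in [2] to stabilize switched systems in which every mode is controllable. X.-P. Wang [14] obtained such bounds from weighted Gramians, for switching with a dwell time.
- Multiplying estimates over switching intervals is the usual average dwell-time argument [5]. Kundu and Chatterjee [8] formulate it with asymptotic frequencies.

**What is new.** The contribution is a short, self-contained proof of the Theorem from these ingredients. We estimate each subsystem along each sample path, which replaces stages 1, 2 and 4 by one scalar inequality and the law of large numbers. Stage 3 is also unnecessary. An exponentially large overshoot $e^{\gamma h}$ is harmless when $h$ is small compared with the *mean* activation time. In the norm of the unweighted Gramian, this overshoot bound follows from the inequality $e^{-2\gamma h}\le e^{-2\gamma s}\le1$ for $0\le s\le h$.

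Beyond calculus and linear algebra, we quote only two textbook facts. One is the strong law of large numbers for integrable i.i.d. variables. The other is that a finite irreducible Markov chain almost surely visits each state $i$ with limiting frequency $p_i$ [10, Theorem 1.10.2].

## 3. The proof

Inequalities between symmetric matrices are meant in the sense of quadratic forms. The point of the following lemma is that the norm does not depend on $\gamma$.

**Lemma.** *Let $(A,B)$ be controllable and let $h>0$. There is a norm $|\cdot|_0$ on the state space such that, for every $\gamma>0$, some matrix $K$ satisfies*
$$|e^{t(A+BK)}x|_0\le e^{\gamma(h-t)}|x|_0\qquad\text{for all } x \text{ and all } t\ge0 .$$

*Proof.* For $\gamma\ge0$ put
$$F_\gamma(s)=e^{-2\gamma s}\,e^{-sA}BB^{\mathsf T}e^{-sA^{\mathsf T}},\qquad W_\gamma=\int_0^hF_\gamma(s)\,ds .$$
If $v^{\mathsf T}W_\gamma v=0$, then $v^{\mathsf T}e^{-sA}B=0$ on $[0,h]$. Differentiating at $0$ gives $v^{\mathsf T}A^jB=0$ for all $j\ge 0$, so $v=0$ by controllability. Thus $W_\gamma$ is positive definite, and $|x|_\gamma=(x^{\mathsf T}W_\gamma^{-1}x)^{1/2}$ is a norm. Since $e^{-2\gamma h}W_0\le W_\gamma\le W_0$ and inversion reverses the order,
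$$|x|_0\le|x|_\gamma\le e^{\gamma h}|x|_0. \tag{3}$$

Integrating $AF_\gamma+F_\gamma A^{\mathsf T}+2\gamma F_\gamma=-F_\gamma'$ over $[0,h]$ gives
$$AW_\gamma+W_\gamma A^{\mathsf T}+2\gamma W_\gamma=BB^{\mathsf T}-F_\gamma(h)\le BB^{\mathsf T}.$$
With $K=-\tfrac12B^{\mathsf T}W_\gamma^{-1}$ and $L=A+BK$, this reads $LW_\gamma+W_\gamma L^{\mathsf T}\le-2\gamma W_\gamma$. Multiplying on the left and right by $W_\gamma^{-1}$ shows that $\frac{d}{dt}|x|_\gamma^2\le-2\gamma|x|_\gamma^2$ along $\dot x=Lx$. Hence, by (3),
$$|e^{tL}x|_0\le|e^{tL}x|_\gamma\le e^{-\gamma t}|x|_\gamma\le e^{\gamma(h-t)}|x|_0 .\qquad\square$$

*Proof of the Theorem.* Let $T_i(n)=\sum_{k\le n,\ i_k=i}t_k$ be the time spent in mode $i$ up to time $s_n$. The chain visits $i$ with limiting frequency $p_i>0$. Conditionally on the chain, the durations of these visits are i.i.d. with mean $\tau_i$. So, almost surely,
$$\frac{T_i(n)}n\to p_i\tau_i\quad\text{for all } i,\qquad\text{and hence}\qquad\frac{s_n}n\to\bar\tau:=\sum_jp_j\tau_j>0. \tag{4}$$
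In particular $s_n\to\infty$, so $\sigma$ is defined on all of $[0,\infty)$.

Fix $i$ with $d_i\ge1$. Apply the Lemma to $(A_i,B_i)$ with $h=p_i\tau_i/2$, and let $a$ be the operator norm of $A_i$ with respect to $|\cdot|_0$. Choose $\gamma>0$ with $a-\gamma h/\bar\tau\le\lambda$, and let $K_i$ be the matrix given by the Lemma. None of these choices depends on the sample path.

Now take any path satisfying (4) and any solution of (1). If $s_n\le t<s_{n+1}$, the times $s_k$ cut $[0,t]$ into at most $n+1$ intervals. Across such an interval, of length $\ell$, the norm $|x_i|_0$ is multiplied by at most $e^{\gamma(h-\ell)}$ if the mode is $i$, and by at most $e^{a\ell}$ otherwise. The intervals in mode $i$ have total length at least $T_i(n)$. Therefore
$$|x_i(t)|_0\le\exp\bigl(at+\gamma h(n+1)-\gamma T_i(n)\bigr)\,|x_i(0)|_0. \tag{5}$$

As $t\to\infty$ we have $n\to\infty$, so (4) gives $t/n\to\bar\tau$ and $T_i(n)/n\to2h$. The exponent in (5), divided by $t$, therefore tends to $a-\gamma h/\bar\tau\le\lambda$. There are finitely many components $x_i$, and all norms in finite dimension are equivalent, so (2) follows. $\square$

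## 4. Two by-products

**An explicit feedback.** The proof shows that, for all sufficiently large $\gamma$, one may take
$$K_i=-\frac12B_i^{\mathsf T}\left(\int_0^{p_i\tau_i/2}e^{-2\gamma s}\,e^{-sA_i}B_iB_i^{\mathsf T}e^{-sA_i^{\mathsf T}}\,ds\right)^{-1}.$$
This formula and the threshold for $\gamma$ depend on the switching law only through the numbers $p_j\tau_j$. The same feedback works for every switching sequence that satisfies (4), Markovian or not.

**A deterministic version.** The limits in (4) can be weakened to one-sided bounds.

**Proposition.** *Let $(A,B)$ be controllable, and let $\rho,\nu>0$ and $\lambda\in\mathbb R$. There is a single matrix $K$ with the following property. Let $\alpha:[0,\infty)\to\{0,1\}$ be piecewise constant, with $J(t)$ jumps in $(0,t]$, and suppose that*
$$\liminf_{t\to\infty}\frac1t\int_0^t\alpha(s)\,ds\ge\rho,\qquad\limsup_{t\to\infty}\frac{J(t)}t\le\nu .$$
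*Then every nonzero solution of $\dot x=(A+\alpha(t)BK)x$ satisfies (2).*

*Proof.* Apply the Lemma with $h=\rho/(2\nu)$, and let $a$ be the operator norm of $A$ for $|\cdot|_0$. Choose $\gamma>0$ with $a-\gamma\rho/2\le\lambda$, and take the corresponding $K$. As in (5),
$$|x(t)|_0\le\exp\Bigl(at+\gamma h\,(J(t)+1)-\gamma\int_0^t\alpha(s)\,ds\Bigr)|x(0)|_0 .$$
So the left side of (2) is at most $a+\gamma h\nu-\gamma\rho=a-\gamma\rho/2\le\lambda$. $\square$

Chitour and Sigalotti [3, Proposition 4.5] showed that, for some controllable systems, arbitrary decay rates cannot be achieved uniformly over a class of persistently exciting signals. The Proposition shows that, for on/off signals, any common bound on the mean switching frequency removes this obstruction. This makes precise the explanation offered in [4, Section 5], that the obstruction comes from fast switching.
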